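\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Mod}{\operatorname{mod}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title[Complex bounds on round disks]
{Real quadratic polynomials:\\ Complex bounds on round disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of complex a priori bounds for all infinitely
renormalizable real quadratic polynomials. Every renormalization is
quadratic-like over a round disk, with an explicit universal modulus.
The proof does not depend on the combinatorics, and includes the one
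real bound that it needs.
\end{abstract}

\maketitle

\section{Introduction}

An infinitely renormalizable quadratic polynomial has \emph{complex a priori
bounds} if its renormalizations are quadratic-like maps whose fundamental
annuli have moduli bounded away from zero. Such bounds underlie the theorems
on convergence of renormalization, rigidity, and local connectivity of Julia
sets (see \cite{J,L,McM,S}).

For real maps of bounded type they are due to Sullivan \cite{S}. Lyubich and
Yampolsky \cite[Theorem 1.1]{LY} proved them for essentially bounded
combinatorics, by following backward orbits through the principal nest and
its saddle-node cascades. Together with Lyubich's work on the complementary
case (see \cite{L}), this covers all real quadratics
\cite[Corollary 1.2]{LY}. Other proofs of the general statement were given by
Levin and van Strien \cite{LS} and by Graczyk and \'Swi\c atek \cite{GS}, and
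Yampolsky returned to the essentially bounded case in \cite{Y}. Recently
Levin \cite{Le} found a soft proof for bounded combinatorics. It uses
Sullivan's real bounds, towers of limit maps, and a criterion for the
existence of polynomial-like restrictions.

This note treats all combinatorics by one direct argument. Let $R^kf$ be the
$k$-th renormalization of $f$, rescaled so that its maximal periodic interval
is $[-1,1]$ (see \S\ref{renorm}).

\begin{thm}\label{bounds}
Let $f(z)=z^2+c$ be real and infinitely renormalizable, and let
$V=\{|z|<1.02\}$. For every $k\geq1$ there is a Jordan domain
$U\supset[-1,1]$ such that $R^kf:U\to V$ is quadratic-like and
$$\Mod(V\setminus\cl U)>10^{-4}.$$
\end{thm}

This contains both Theorem 1.1 and Corollary 1.2 of \cite{LY}. The sector
lemma of that paper \cite[Lemma 3.3]{LY} also follows, now with a right angle
and with no restriction on the combinatorics:

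\begin{cor}\label{sector}
The filled Julia set of $R^kf:U\to V$ lies in the closed unit disk.
\end{cor}

The proof has two steps. The first is a real bound: inverse branches of the
first entry map to a nice interval extend to the concentric interval $1.32$
times as long. We prove it by induction on the entry time. If the critical
value obstructed the extension, it would produce a larger nice interval to
which the inductive hypothesis applies, and the space so obtained rules the
obstruction out. The second step shows that this much space makes a round
disk pull back into itself. Both steps rest on writing an inverse branch as
an average of M\"obius maps. We quote only two classical facts, Fatou's
theorem on critical orbits and Nevanlinna's integral formula. No principal
nest, bounded geometry, or passage to limits is needed, and period doubling
is not a separate case.

Several ideas are borrowed. Self-maps of the half-plane and their integral
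representation came into renormalization theory with the work of Epstein and
Lascoux \cite{EL,E}. Inequality (\ref{schwarz}) below is a case of Sullivan's
Schwarz Lemma for slit planes \cite{S}. Nice intervals are due to Martens
\cite{Ma}. The closest earlier proof is that of \cite{LS}, which also
combines explicit real bounds with explicit domains. There the real bounds
come from refinements of the shortest interval argument, and round disks are
used in degree at least four, while degree two calls for more complicated
domains. It is known that the disk based on the periodic interval pulls back
into itself if $\Psi(-1)\geq-1$, in the notation of \S\ref{outline}; this is
the easy case in \cite[\S5]{Le}. The new points here are the inductive real
bound, and the fact that the easy case is the only one that occurs.

In \S\ref{prelim} we fix the notation and describe the inverse branches. In
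\S\ref{outline} we state two main lemmas and deduce the above results. The
lemmas are proved in \S\ref{proofs}.

\medskip\noindent{\it Remark 1.} The same proof works for $z^d+c$ with any
even $d$; see Remark \ref{degree}.

\noindent{\it 2.} For the passage from complex bounds to local connectivity
of the Julia set we refer to \cite{J,LS,LY}. We do not address the growth of
the moduli with the essential period \cite[Corollary 1.4]{LY}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and terminology}
For $t>0$ put
$$I_t=(-t,t),\qquad D_t=\{z:|z|<t\},\qquad \C_t=(\C\setminus\R)\cup I_t .$$
We write $[a,b]$ for the closed interval between $a$ and $b$, whichever is
larger. A \emph{quadratic-like map} is a proper holomorphic map $U\to V$ of
degree two between topological disks, with $\cl U$ compact in $V$. Its
\emph{filled Julia set} consists of the points whose orbits stay in $U$. The
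annulus $\{a<|z|<b\}$ has modulus $\frac1{2\pi}\log\frac ba$.

We fix the constants $\lambda=1.32$ and $r=1.02$. They satisfy
\begin{equation}\label{numbers}
\lambda^3<\lambda+1,\qquad
\frac1{r^2}-\frac1{\lambda^2}>\frac2{3\sqrt3},\qquad
\frac{r\log\lambda}{\lambda-1}<0.9 .
\end{equation}
Indeed, the three left-hand sides are $2.299\ldots$, $0.387\ldots$ and
$0.884\ldots$, while $2/(3\sqrt3)=0.384\ldots$

\subsection{Renormalization}\label{renorm}
Let $f(z)=z^2+c$ with $c\in\R$. A (maximal) \emph{periodic interval} of
period $n\geq2$ is an interval $B=[-\beta,\beta]$, where $\beta\neq0$ may
have either sign, such that $f^nB\subset B$, $f^n\beta=\beta$, and
$B,fB,\dots,f^{n-1}B$ have disjoint interiors. The corresponding
\emph{renormalization} is
$$g(z)=f^n(\beta z)/\beta .$$
It is even, maps $[-1,1]$ into itself, fixes $1$, and has no critical point
in $[-1,1]$ other than $0$. Hence it increases on $[0,1]$.

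From now on $f$ is \emph{infinitely renormalizable}: it has periodic
intervals of periods $n_1<n_2<\cdots$. The renormalization of period $n_k$ is
$R^kf$.

\begin{thmA}[Fatou; see {\cite[\S\S8, 10]{M}}]
If $z^2+c$ has an attracting or parabolic cycle, then the orbit of $0$
converges to that cycle.
\end{thmA}

\begin{lem}\label{notrap}
No iterate $f^m$, $m\geq1$, maps a nondegenerate compact interval
monotonically into itself.
\end{lem}

\begin{proof}
Otherwise $f^{2m}$ is an increasing self-map of that interval, so it has a
fixed point with multiplier in $[0,1]$. By Theorem A the orbit of $0$
converges to a cycle, of period $p$ say. If $B$ is a periodic interval of
period $n$, then each of $B,\dots,f^{n-1}B$ contains a point of this cycle.
No point lies in three of them, so $n\leq2p$. But the periods $n_k$ are
unbounded.
\end{proof}

\subsection{Inverse branches}\label{branches}
A \emph{branch of $f^{-m}$ on $I_t$} is the inverse $\phi$ of a
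diffeomorphism $f^m:W\to I_t$, where $W$ is a real interval. By local
uniqueness, two inverses of $f^m$ on an interval coincide if they agree at
one point.

A branch $\phi$ is a composition of $m$ maps $z\mapsto\pm\sqrt{z-c}$, each
applied to a subinterval of $(c,\infty)$. These maps are univalent on
$\C\setminus(-\infty,c]$, and each sends the upper and lower half-planes into
themselves or into each other. Hence $\phi$ extends univalently to $\C_t$,
the identity $f^m\circ\phi=\mathrm{id}$ persists there, and one of $\pm\phi$
maps the upper half-plane into itself.

\begin{thmB}[Nevanlinna; see {\cite[Chapter II]{D}}]
Let $F$ be holomorphic on $\C_t$ and real on $I_t$, and let it map the upper
half-plane into itself. Then there is a finite positive measure $\mu$ on
$[-1/t,1/t]$ such that
$$F(z)=F(0)+\int\frac{z}{1-sz}\,d\mu(s),\qquad z\in\C_t .$$
\end{thmB}

(This is the usual formula, whose measure lives on $\{|x|\geq t\}$, written
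in the variable $s=1/x$. The linear term becomes an atom at $s=0$.)

The next lemma describes a branch whose image contains the critical value.

\begin{lem}\label{fold}
Let $n\geq1$, and let $\phi$ be a branch of $f^{-(n-1)}$ on $I_t$. Put
$\Phi=\phi-c$. Suppose that $\Phi(v)=0$ for some $v\in I_t$, and that
$\Phi(0)=\eta^2$ with $\eta>0$. Then:
\begin{itemize}
\item[(a)] $\eta<|v|$;
\item[(b)] $f^n\eta=0$, and $|f^i\eta|>\eta$ for $0<i<n$;
\item[(c)] there is a probability measure $\nu$ on $[-1/t,1/t]$ such that
$$\Phi(z)=\eta^2\Bigl(1-\frac zv\Bigr)\int\frac{d\nu(s)}{1-sz},
\qquad z\in\C_t .$$
\end{itemize}
\end{lem}

\begin{proof}
On $[-\eta,\eta]$ we have $f^n(x)=\Phi^{-1}(x^2)$. So $f^n\eta=0$, the only
critical point of $f^n$ in $[-\eta,\eta]$ is $0$, and $f^n$ maps each of
$[-\eta,0]$ and $[0,\eta]$ monotonically onto $[0,v]$. If $|v|\leq\eta$, one
of these two intervals is mapped into itself, contrary to Lemma
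\ref{notrap}. This proves (a).

Let $0<i<n$. The point $f^i\eta$ is critical for $f^n$, because $f^{n-i}$
sends it to $0$. It is not $0$, because $\eta$ is not critical for $f^n$.
Hence it lies outside $[-\eta,\eta]$, which proves (b).

Finally, apply Theorem B to $\Phi$ or $-\Phi$, and subtract the value at $v$:
$$\pm\Phi(z)=(z-v)\int\frac1{1-sz}\cdot\frac{d\mu(s)}{1-sv}.$$
The measure $d\mu(s)/(1-sv)$ is positive and finite. Normalize it to get
$\nu$, and put $z=0$ to find the constant factor in (c).
\end{proof}

\section{Outline of the proof}\label{outline}

\subsection{Main lemmas}
The first lemma is the real bound. Its hypothesis says that $x$ first enters
$I_y$ at time $n$, and that $I_y$ is \emph{nice} up to that time, meaning
that the orbit of its boundary stays out of it.

\begin{lem}[Real space]\label{real}
Let $n\geq0$, $x\in\R$ and $y>0$. Suppose that $f^nx\in I_y$, while
$$f^ix\notin I_y\quad\text{and}\quad f^{i+1}y\notin I_y
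\qquad\text{for }0\leq i<n .$$
Then there is a branch of $f^{-n}$ on $I_{\lambda y}$ which sends $f^nx$
to $x$.
\end{lem}

The second lemma involves no dynamics.

\begin{lem}[Round disks]\label{round}
Let $0<a\leq1$, let $\sigma$ be a positive measure on
$[-1/\lambda,1/\lambda]$ of total mass at most $a$, and let
\begin{equation}\label{average}
\Psi(z)=\int\frac{z+a}{1-sz}\,d\sigma(s).
\end{equation}
Suppose that $\Psi(1)=1$ and that $\Psi(x)\leq x^2$ for $1<x<\lambda$. Then
for every $\rho\in[1,r]$,
$$|\Psi(z)|\leq\rho^{1.9}\qquad\text{whenever }|z|\leq\rho .$$
\end{lem}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{bounds}]
Let $g=R^kf$, with periodic interval $B=[-\beta,\beta]$ of period $n$. By
Lemma \ref{notrap}, $g$ does not map $[0,1]$ into itself. So $g(0)=-a$ with
$0<a\leq1$, and $g(\xi)=0$ for some $\xi\in(0,1)$.

The intervals $fB,\dots,f^{n-1}B$ miss the interior of $B$. Therefore Lemma
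\ref{real} applies to the time $n-1$, the point $x=f(\beta\xi)$ and
$y=|\beta|$. It gives a branch $\phi$ of $f^{-(n-1)}$ on
$I_{\lambda|\beta|}$ with $\phi(0)=f(\beta\xi)$. This branch extends the
inverse of the diffeomorphism $f^{n-1}|fB$, since the two agree at $0$. Put
$$\Psi(z)=\frac{\phi(\beta z)-c}{\beta^2}.$$
Then $\Psi$ is univalent on $\C_\lambda$, we have $\Psi(-a)=0$,
$\Psi(0)=\xi^2$, $\Psi(1)=1$, and
\begin{equation}\label{inverse}
w^2=\Psi(z)\ \Longrightarrow\ g(w)=z
\qquad(w\in\C,\ z\in\C_\lambda).
\end{equation}

Let us check the hypotheses of Lemma \ref{round}. Apply Lemma \ref{fold} to
$\phi$, with $v=-a\beta$ and $\eta=\xi|\beta|$. By part (c), $\Psi$ has the
form (\ref{average}) with $\sigma$ of mass $\xi^2/a$. By part (a), $\xi<a$,
so this mass is less than $a$. If $\Psi(x)>x^2$ for some $x\in(1,\lambda)$,
then by (\ref{inverse}) $g$ maps $[1,\sqrt{\Psi(x)}\,]$ monotonically onto
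its subinterval $[1,x]$, which Lemma \ref{notrap} forbids. So Lemma
\ref{round} applies.

Now let $V=D_r$ and $U=\{w:w^2\in\Psi(V)\}$. As $\Psi(V)$ is a Jordan domain
containing $[0,1]$, the set $U$ is a Jordan domain containing $[-1,1]$. By
(\ref{inverse}), $g(w)=\Psi^{-1}(w^2)$ on $U$, so $g:U\to V$ is proper of
degree two. Lemma \ref{round} with $\rho=r$ gives $|w|\leq r^{0.95}$ on $U$.
Thus $g:U\to V$ is quadratic-like, and
\[
\Mod(V\setminus\cl U)\geq\frac{0.05\,\log r}{2\pi}>10^{-4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{sector}]
Let $w\in U$ and $|w|>1$. Lemma \ref{round} with $\rho=\max(1,|g(w)|)$ gives
$|w|^2\leq\rho^{1.9}$, whence $|g(w)|\geq|w|^{20/19}$. So the orbit of $w$
leaves $U$.
\end{proof}

\section{Proofs of the Main Lemmas}\label{proofs}

\subsection{Proof of Lemma \ref{real}}\label{realproof}
We use induction on $n$, for all $x$ and $y$ at once. For $n=0$ take the
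identity.

Let $n\geq1$. The inductive hypothesis for $(n-1,fx,y)$ gives a branch $\phi$
of $f^{-(n-1)}$ on $I_{\lambda y}$ with $\phi(f^nx)=fx$. Put $\Phi=\phi-c$.
Then $\Phi(f^nx)=x^2\geq y^2$. Moreover, $\Phi$ omits the value $y^2$ on
$I_y$, since $\Phi(u)=y^2$ implies $u=f^ny$. Hence
\begin{equation}\label{outside}
\Phi>y^2\quad\text{on }I_y .
\end{equation}
If $\Phi$ has no zero in $I_{\lambda y}$, then $\sign(x)\sqrt\Phi$ is the
required branch.

Suppose, to get a contradiction, that $\Phi(v)=0$ for some
$v\in I_{\lambda y}$, and let $\eta=\sqrt{\Phi(0)}$. By (\ref{outside}) and
Lemma \ref{fold}(a),
\begin{equation}\label{order}
y<\eta<|v|<\lambda y .
\end{equation}
By Lemma \ref{fold}(b), the inductive hypothesis also applies to
$(n-1,f\eta,\eta)$. It gives a branch of $f^{-(n-1)}$ on the larger interval
$I_{\lambda\eta}$. This branch sends $0$ to $f\eta=\phi(0)$, so it extends
$\phi$. We may therefore use Lemma \ref{fold}(c) with $t=\lambda\eta$. At the
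endpoint $u=y\sign(v)$ of $I_y$, together with (\ref{outside}), it yields
$$y^2\leq\Phi(u)\leq\eta^2\,\frac{1-y/|v|}{1-y/(\lambda\eta)} .$$
Put $\theta=y/\eta$ and $h(\theta)=\theta^2(1-\theta/\lambda)$. In view of
(\ref{order}), we have shown that
\begin{equation}\label{absurd}
1/\lambda<\theta<1\qquad\text{and}\qquad
h(\theta)\leq1-y/|v|<1-1/\lambda .
\end{equation}
But $\log h$ is concave, so the minimum of $h$ on $[1/\lambda,1]$ is attained
at an endpoint. By (\ref{numbers}),
$$h(1)=1-\frac1\lambda,\qquad
h\Bigl(\frac1\lambda\Bigr)=\frac{\lambda+1}{\lambda^3}
\Bigl(1-\frac1\lambda\Bigr)>1-\frac1\lambda .$$
This contradicts (\ref{absurd}). \qed

\begin{rem}
The inductive step returns the same constant $\lambda$ that it receives, even
when $\eta/y$ is arbitrarily close to $1$. So no loss accumulates, however
many steps are made on one scale. This is why long saddle-node cascades need
no separate analysis.
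\end{rem}

\subsection{Proof of Lemma \ref{round}}\label{roundproof}
Each M\"obius map $M(z)=(z+a)/(1-sz)$ in (\ref{average}) is real, increases
on $I_\lambda$, and has no pole in $D_\lambda$. So it maps $\cl D_\rho$ onto
the closed disk with diameter $[M(-\rho),M(\rho)]$:
$$|2M(z)-M(\rho)-M(-\rho)|\leq M(\rho)-M(-\rho),\qquad|z|\leq\rho .$$
Integrating in $s$, we get the same inequality for $\Psi$. Hence
\begin{equation}\label{schwarz}
|\Psi(z)|\leq\max\bigl(|\Psi(-\rho)|,|\Psi(\rho)|\bigr),\qquad|z|\leq\rho .
\end{equation}
As $\Psi$ increases on $I_\lambda$, we have $\Psi(-r)\leq\Psi(-\rho)\leq0$
and $\Psi(\rho)\geq1$. It remains to prove that $\Psi(-r)>-1$ and
$\Psi(\rho)\leq\rho^{1.9}$.

\smallskip\noindent{\it The left endpoint.}
Suppose that $\Psi(-r)\leq-1$. Since $\Psi(r)\geq1$,
$$\frac{2r}{r^2-a^2}=\frac1{r+a}+\frac1{r-a}
\leq\frac{\Psi(r)}{r+a}+\frac{\Psi(-r)}{a-r}
=\int\frac{2\,d\sigma(s)}{1-s^2r^2}\leq\frac{2a}{1-r^2/\lambda^2}.$$
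The maximum of $\tau(1-\tau^2)$ on $[0,1]$ is $2/(3\sqrt3)$, so this gives
$$\frac1{r^2}-\frac1{\lambda^2}\leq\frac ar\Bigl(1-\frac{a^2}{r^2}\Bigr)
\leq\frac2{3\sqrt3},$$
contrary to (\ref{numbers}).

\smallskip\noindent{\it The right endpoint.}
The functions $1+a/x$ and $1/(1-sx)$ are log-convex on $[1,\lambda)$.
Log-convexity is preserved by products and, by H\"older's inequality, by
integration against a positive measure. Hence $L(x)=\log(\Psi(x)/x)$ is
convex on $[1,\lambda)$. By hypothesis, $L(1)=0$ and $L\leq\log\lambda$.
Using $\rho-1\leq\rho\log\rho\leq r\log\rho$ and (\ref{numbers}), we obtain
$$L(\rho)\leq\frac{\rho-1}{\lambda-1}\log\lambda
\leq\frac{r\log\lambda}{\lambda-1}\log\rho\leq0.9\log\rho .$$
Thus $\Psi(\rho)\leq\rho^{1.9}$. \qed

\begin{rem}\label{degree}
For $z^d+c$ with even $d\geq4$, use $d$-th powers and roots in place of
squares and square roots, and take $1/\lambda=1-1/(2d)$. In
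\S\ref{realproof} we now have $h(\theta)=\theta^d(1-\theta/\lambda)$, and
$$h(1/\lambda)/h(1)=\lambda^{-d}(1+1/\lambda)\geq(7/8)^4\cdot(15/8)>1 .$$
In \S\ref{roundproof} the mass of $\sigma$ is at most $a^{d-1}$, so for
$1\leq r<\lambda$ the left endpoint can be estimated directly:
$$|\Psi(-r)|\leq\frac{(r-a)a^{d-1}}{1-r/\lambda}
\leq\frac{27}{64\,d}\cdot\frac{r^d}{1-r/\lambda}.$$
The last expression equals $27/32$ at $r=1$. Choose $r=r(d)>1$ so that both
it and $\kappa=r\log\lambda/(\lambda-1)$ are less than $1$. The estimate at
the right endpoint becomes $\Psi(\rho)\leq\rho^{1+(d-1)\kappa}$, with
exponent less than $d$. So every renormalization is polynomial-like of degree
$d$ over $D_r$, with modulus bounded below in terms of $d$ alone.
\end{rem}

\end{document}
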